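# Which Uncertainty Relations and Black Hole Entropies Come from a Heisenberg Algebra?

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We construct deformed Heisenberg algebras whose sharp uncertainty relation is prescribed in advance. A polynomial generalized uncertainty principle of any degree is the sharp relation of an algebra with a minimal length if and only if its Legendre transform is a complete Bernstein function that is positive at the origin. For the two-parameter relation of Ko, Lee and Nam with $\alpha>0$, the condition is $-\alpha^2/12\le\beta\le0$. No restriction of this kind survives in the large-area expansion of the entropy. For every $h^{1,1}$ and every value of the minimal length, we obtain an algebra $[x,p]=if(p)$ that reproduces the Bessel function entropy of Calabi–Yau black holes up to exponentially small terms. We also prove that no algebra reproduces this entropy exactly.

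## 1 Introduction

Corrections to the area law $S=A/4G$ allow different approaches to quantum gravity to be compared. In string theory the Ooguri–Strominger–Vafa proposal [1] leads to a Bessel function whose index depends on the Calabi–Yau manifold [2]. A generalized uncertainty principle (GUP) gives corrections of the same form [3]. Ko, Lee and Nam [4] compared the two, using a relation they called GUP\*. With $\hbar=1$ and the standard normalization of momentum, it reads

$$2\Delta x\,\Delta p\ \ge\ 1+\alpha G(2\Delta p)^2+\beta G^2(2\Delta p)^4 .\tag{1}$$

Matching two corrections gave $\beta<0$ and $\alpha^2<12|\beta|$, for which (1) has no minimal length. They asked whether higher terms remove this conflict, and which Heisenberg algebra produces (1).

Entropies have since been computed for various all-order forms of GUP, for example in [5,6]. A postulated inequality, however, need not be saturated by the states of any quantum system. Abdelkhalek et al. [7] showed how to compute the sharp relation of a *given* algebra from a ground state energy. They also proved that (1) with $\beta=0$ is sharp for the Kempf–Mangano–Mann algebra [8].

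The converse problem is an instance of Hall's geometric spectral inversion [9,10]. That work gives reconstruction algorithms and uniqueness results, assuming that the data come from a potential. An algebra has also been reconstructed from prescribed minimum uncertainty states [11]. We know of no earlier existence theorem for a prescribed uncertainty curve.

In this paper we prove such theorems and answer both questions of [4]. Three ideas are borrowed. Our construction adapts Simon's $A$-equation [12]. Its a priori estimate adapts the nonlinear Plancherel identity of Sylvester, Winebrenner and Gylys-Colwell [13]. The role of complete Bernstein functions is suggested by Krein's theory of strings [14], where they appear as Weyl functions rather than as eigenvalues.

In Section 2 we construct the algebras and classify polynomial GUP, including GUP\*. In Section 3 we realize a general entropy up to exponentially small terms. Section 4 treats the string theory entropy, and Section 5 summarizes the results and their limits.

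## 2 Sharp GUP and Heisenberg Algebras

**The sharp curve.** By an *algebra* we mean the operators

$$x=i\frac{d}{dk},\qquad p=P(k)\qquad\text{on }L^2(-L,L).$$

Here $P$ is odd, $C^1$ and positive on $(0,L)$, and either $L<\infty$ or $P\to\infty$. The commutator is $iP'(k)$. We call the algebra *monotone* if $P'>0$ and $P$ maps onto $\mathbb R$. In that case $[x,p]=if(p)$ with $f=P'\circ P^{-1}$.

States belong to the closure $Q$ of $C_c^\infty$ in the norm $(\|u'\|^2+\|Pu\|^2+\|u\|^2)^{1/2}$. This space is compactly embedded in $L^2$.

Following [7], let $E_P(\lambda)$ be the lowest eigenvalue of $H_\lambda=x^2+\lambda p^2$ for $\lambda>0$. It is real-analytic, with $E_P''<0$. A phase factor removes $\langle x\rangle$, so every state with $\langle p\rangle=0$ satisfies $\Delta x^2+\lambda\Delta p^2\ge E_P(\lambda)$. The ground state is real and even, and it gives equality with

$$X\equiv\Delta x^2=E_P-\lambda E_P',\qquad Y\equiv\Delta p^2=E_P'.\tag{2}$$

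We call (2) the *sharp curve*. The minimal length is $\ell=\sqrt{E_P(0+)}=\pi/2L$ [7,15].

A proposed curve $X(Y)$ has the Legendre transform

$$\lambda=-\frac{dX}{dY},\qquad E=X+\lambda Y.\tag{3}$$

It agrees with the sharp curve along an arc precisely when $E=E_P$ there.

Write $\Pi=\mathbb C\setminus(-\infty,0]$. A *complete Bernstein function* is holomorphic on $\Pi$, nonnegative on $(0,\infty)$, and has nonnegative imaginary part in the upper half-plane. For $\operatorname{Im}\lambda>0$ its argument lies between $0$ and $\arg\lambda$ [14].

**A necessary condition.** For $\lambda\in\Pi$ the form $\|u'\|^2+\lambda\|Pu\|^2$ is coercive on $Q$. Hence $H_\lambda^{-1}$ is compact and holomorphic in $\lambda$.

Let $\lambda$ and $E$ be holomorphic functions on a domain $\Omega$, with $\lambda(\Omega)\subset\Pi$. By the analytic Fredholm theorem, $1-EH_\lambda^{-1}$ is either nowhere invertible or invertible outside a discrete set. If $E=E_P(\lambda)$ on an interval, the first alternative holds, so $E$ is an eigenvalue throughout $\Omega$. Evaluating the form on a normalized eigenvector gives the following.

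**Lemma 1.** *If $E=E_P(\lambda)$ on an interval of $\Omega$, then at every point of $\Omega$ we have $E=c_1+\lambda c_2$ with some $c_1,c_2>0$. In particular $\operatorname{Im}E$ has the sign of $\operatorname{Im}\lambda$, and $|\arg E|\le|\arg\lambda|$.*

**Building $P$ from $E$.** Put $\lambda=\kappa^2$. Suppose that, as $\kappa\to\infty$ in a subset $\Gamma$ of $\operatorname{Re}\kappa\ge0$,

$$E=\kappa+e_0+\int_0^Ta(t)e^{-\kappa t}dt+O\!\left(e^{-T\operatorname{Re}\kappa}/|\kappa|\right),\tag{4}$$

with $e_0$ real and $a$ real and smooth. Let $\psi$ solve $-\psi''+\lambda P^2\psi=E\psi$ with $\psi(0)=1$, $\psi'(0)=0$. Then $m=-\psi'/\psi$ satisfies

$$m'=m^2+E-\lambda P^2,\qquad m(0)=0.\tag{5}$$

We want $\psi$ to decay, so we try $m=\kappa P+\mu(k)+\int W(k,t)e^{-\kappa t}dt$. This suggests *defining* $P$ by

$$\begin{aligned}P'&=1+2P\mu,\qquad \mu'=\mu^2+e_0+2PW(k,0),\\ (\partial_k-2P\partial_t)W&=2\mu W+W*W+a(t),\end{aligned}\tag{6}$$

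with $P=\mu=W=0$ at $k=0$. Here $*$ is convolution over $[0,t]$. We set

$$\tau(k)=2\int_0^kP,\qquad \theta(k)=T-\tau(k),$$

and solve (6) in the region $0\le t\le\theta(k)$. Since $P'=1$ wherever $P=0$, we have $P>0$ for $k>0$.

To solve the system, put $B(k,v)=W(k,v-\tau)$. The last equation becomes

$$\partial_kB=2\mu B+\int_\tau^vB(v')B(v+\tau-v')\,dv'+a(v-\tau),$$

and $W(k,0)=B(k,\tau)$. Extend $a$ smoothly to $\mathbb R$. For each $j\ge1$ we obtain a locally Lipschitz differential equation for $(P,\mu,\tau,B)\in\mathbb R^2\times(-1,T)\times C^j[-1,T]$. For the Lipschitz dependence on $\tau$, use the symmetry of the convolution to put the highest derivative on $B(v')$. Values with $v<\tau$ do not affect our region.

Picard's theorem gives local existence. Gronwall's inequality gives uniqueness, and agreement between different values of $T$. The symmetry $(k,P,\mu,B)\to-(k,P,\mu,B)$ shows that $P$ is odd.

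Each $\partial_t^jW$ obeys a linear transport equation whose coefficients involve only lower derivatives. So all derivatives stay bounded as long as $P$, $\mu$ and $W$ do, and the solution can then be restarted. We thus have a smooth solution on a maximal interval $[0,k_T)$ on which $\tau<T$, with the following continuation rule.

(C) If $k_T<\infty$ and $P,\mu,W$ are bounded, then $\tau(k_T-)=T$.

Now set $\hat W=\int_0^\theta We^{-\kappa t}dt$ and $m_T=\kappa P+\mu+\hat W$. We use (6) and integrate by parts once. The boundary terms at $t=\theta$ cancel, leaving

$$m_T'-m_T^2-E+\lambda P^2=\Big[\int_0^\theta (W*W)e^{-\kappa t}dt-\hat W^2\Big]+\Big[\kappa+e_0+\int_0^\theta ae^{-\kappa t}dt-E\Big].$$

The first bracket is the Laplace transform of a Lipschitz function on $[\theta,2\theta]$. By this and (4), both brackets are $O(e^{-\theta\operatorname{Re}\kappa}/|\kappa|)$. Therefore $\delta=e^{\kappa\theta}(m-m_T)$ satisfies

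$$\delta'=2(\mu+\hat W)\delta+e^{-\kappa\theta}\delta^2+O(1/|\kappa|),\qquad\delta(0)=0 .$$

Gronwall's inequality gives $\delta=O(1/|\kappa|)$. For large $\kappa\in\Gamma$, uniformly on compact subsets of $[0,k_T)$, the function $\psi$ therefore has no zeros and

$$m=m_T+O\!\left(e^{-\theta\operatorname{Re}\kappa}/|\kappa|\right)=\kappa P+\mu+O(1/|\kappa|).\tag{7}$$

**Exact realization.** We now make the following assumption.

(B) $E$ is a complete Bernstein function, continuous up to each side of the cut, with $E(0)=\ell^2>0$, and $E(\kappa^2)-\kappa$ is holomorphic at $\kappa=\infty$.

Let $e_0$ be the value of $E-\kappa$ at infinity, and let $a(t)=\frac1{2\pi i}\oint(E-\kappa-e_0)e^{\kappa t}d\kappa$ over a large circle. Cauchy's formula gives (4) for every $T$, with $\Gamma$ the closed half-plane. We show in four steps that (6) produces an algebra with $E_P=E$.

*Step 1: $m(k,\cdot)$ is a complete Bernstein function.* For $\lambda$ on the boundary of the upper half-plane, the differential equation gives

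$$\operatorname{Im}(-\psi'\bar\psi)=\operatorname{Im}E\int_0^k|\psi|^2\ \ge0.\tag{8}$$

Fix $w$ with $\operatorname{Im}w<0$. By (8), $\psi'+w\psi$ has no real zeros in $\lambda$. By (7), it has no large zeros in the upper half-plane, locally uniformly in $k$. The argument principle shows that its number of zeros there is independent of $k$. At $k=0$ it is the constant $w$. Thus $m$ omits the lower half-plane, so it is holomorphic with $\operatorname{Im}m\ge0$ for $\operatorname{Im}\lambda>0$.

Suppose $\psi(k_*,\lambda_*)=0$ for some $\lambda_*\ge0$ and $k_*<k_T$. By (7) we may take $k_*$ minimal. For $k<k_*$ the function $m(k,\cdot)$ is nondecreasing on $[0,\infty)$. Comparing with a large value of $\lambda$ bounds $m(k,\lambda_*)$ from above. Then $\psi(k_*,\lambda_*)=\exp(-\int_0^{k_*} m)>0$, a contradiction. Since $\psi(k,0)=\cos\ell k$, we conclude that

$$k_T\le\frac{\pi}{2\ell},\qquad \psi>0,\qquad m(k,\lambda)\ge\ell\tan\ell k\ge0\quad(\lambda\ge0).\tag{9}$$

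*Step 2: integral bounds.* By Step 1, $\operatorname{Re}(m/\kappa)\ge0$ for $\operatorname{Re}\kappa>0$. For $k>0$ the function

$$g=\frac{m-\kappa P}{m+\kappa P}=\frac{\mu}{2P\kappa}+O(|\kappa|^{-2})$$

is therefore holomorphic there, with $|g|\le1$. Writing $\varepsilon=E/\kappa-1$, we find from (5) and (6) that

$$g'=2\kappa Pg-\mu(1-g^2)-\frac{g(1-g)}{P}+\frac{\varepsilon(1-g)^2}{2P}.\tag{10}$$

Choose $R$ so that $|\varepsilon|\le\frac12$ for $|\kappa|\ge R$. On $\kappa=i\omega$ with $|\omega|\ge R$, Eq. (8) gives $|g|<1$. Using $\bar g(1-g)^2=\bar g(1-|g|^2)-2|g|^2(1-\operatorname{Re}g)$, we obtain

$$\begin{aligned}-\partial_k\ln(1-|g|^2)&=-2\mu\operatorname{Re}g+\frac1P\Big[\operatorname{Re}(\varepsilon\bar g)-2(1+\operatorname{Re}\varepsilon)|g|^2\frac{1-\operatorname{Re}g}{1-|g|^2}\Big]\\&\le-2\mu\operatorname{Re}g+\frac{|\varepsilon|^2}{2P}.\end{aligned}$$

The inequality holds because the fraction is at least $\frac12$, so the bracket is at most $|\varepsilon||g|-|g|^2/2$.

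Cauchy's theorem on the right half of $|\kappa|>R$ gives

$$\Big|\int_{|\omega|>R}\operatorname{Re}g\,d\omega-\frac{\pi\mu}{2P}\Big|\le\pi R.$$

Define $K(k)=-\int_{|\omega|>R}\ln(1-|g|^2)\,d\omega\ge0$ and fix $k_0\in(0,k_T)$. Below, integrals run from $k_0$ to $k$, and $C$ is independent of $k$. Since $\varepsilon=O(1/\omega)$,

$$K(k)+\pi\int\frac{\mu^2}{P}\le K(k_0)+2\pi R\int|\mu|+C\int\frac1P.\tag{11}$$

From (6) we have $1/P=(\ln P)'-2\mu$ and $(\ln(1+P))'\le1+2|\mu|$. With (9), these give $\int 1/P\le C+4\int|\mu|$. The Cauchy–Schwarz inequality gives $(\int|\mu|)^2\le\frac T2\int\mu^2/P$.

The left side of (11) is thus at least quadratic in $\int|\mu|$, while the right side is at most linear. Hence $\int|\mu|$, $\int1/P$ and $K$ are bounded on $[k_0,k_T)$. So are $P$ and $1/P$.

*Step 3: pointwise bounds.* By the Paley–Wiener theorem, $g=\int_0^\infty\rho(k,t)e^{-\kappa t}dt$ with $2\pi\|\rho\|_2^2\le K+2R$.

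Put $\zeta=\mu+\int_0^tW$. A Laplace transform that is $O(e^{-\theta\kappa})$ comes from a function vanishing on $[0,\theta]$ [12, Theorem A.2.2]. So (7) and the definition of $g$ imply

$$2P\rho+\rho*\zeta=\zeta\qquad(0\le t\le\theta).\tag{12}$$

This Volterra equation shows that $\rho$ is smooth in the region, with $\rho(k,0)=\mu/2P$. With $\tilde a=e_0+\int_0^ta$, the inverse transform of (10) for $t>0$ is

$$(\partial_k-2P\partial_t)\rho=\Big(\mu+\frac1P\Big)\rho*\rho-\frac\rho P+\frac{\tilde a-2\tilde a*\rho+\tilde a*\rho*\rho}{2P}.$$

The $L^2$ bound on $\rho$ bounds every convolution for $t\le T$, and $\mu$ is integrable. Integration along the characteristics $t+\tau=\text{const}$ therefore bounds $\rho$, and hence $\mu$.

Differentiating in $t$ gives a linear equation for $\partial_t\rho$ with bounded coefficients, so $\partial_t\rho$ is bounded too. Finally (12) gives $W=2P\partial_t\rho+\mu\rho+\rho*W$, which bounds $W$. Rule (C) now yields $\tau(k_T-)=T$.

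*Step 4: $\psi$ is the ground state.* Letting $T\to\infty$ defines $P$ on a finite interval $[0,L)$ with $\int_0^LP=\infty$. Hence $\int_0^LP^2=\infty$. For $\lambda>0$, Eq. (9) gives $0<\psi\le1$ and

$$0\ge\psi'(k)=\int_0^k(\lambda P^2-E)\psi .$$

Thus $\psi'$ is bounded and $\int_0^LP^2\psi<\infty$, which forces $\psi(L-)=0$. The even extension of $\psi$ lies in $Q$. It is a positive eigenfunction, so it is the ground state. We have proved:

**Theorem 1.** *Every function satisfying (B) equals $E_P$ on $(0,\infty)$ for a smooth algebra with minimal length $\ell$.*

For example, $E=\sqrt\lambda+\ell^2$ gives $W=0$, $\mu=\ell\tan\ell k$ and $P=(2\ell k+\sin2\ell k)/(4\ell\cos^2\ell k)$. Its sharp relation is $\Delta x^2\ge\ell^2+1/(4\Delta p^2)$.

**Polynomial GUP.** Consider $2\Delta x\Delta p\ge F(\Delta p^2)$, where $F$ is a real polynomial of degree $N\ge1$ with $F(0)=1$. We call it *realized* if the curve $X=F(Y)^2/4Y$ is the sharp curve of an algebra for small $Y$. By analyticity, the whole sharp curve then satisfies this equation.

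Near $Y=0$, Eq. (3) defines $E(\lambda)$, and $E-\kappa$ is holomorphic at $\kappa=\infty$. This function is algebraic, and all its branches are finite at finite $\lambda$. If it continues to a complete Bernstein function with $E(0)>0$, it satisfies (B), and Theorem 1 realizes it.

Conversely, suppose the relation is realized. Let $\Omega$ be the component of $\{Y:\lambda(Y)\in\Pi\}$ containing the small positive $Y$. The map $\lambda:\Omega\to\Pi$ is proper.

Take a large $\lambda_0>0$. By the proof of Lemma 1, each preimage of $\lambda_0$ in $\Omega$ gives an analytic branch of eigenvalues. The Hellmann–Feynman theorem then requires $Y=dE/d\lambda>0$ and $X=E-\lambda Y>0$.

Preimages near $Y=\infty$ have $\lambda Y\sim-(2N-1)X$, so they are excluded. Of the two preimages near $Y=0$, only one is positive. The map thus has degree one, and $E$ is single-valued on $\Pi$. Lemma 1 shows that it is a complete Bernstein function. Since $E(0)=\ell^2$, we have:

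**Theorem 2.** *A polynomial GUP is realized by an algebra with a positive minimal length if and only if its Legendre transform continues to a complete Bernstein function with $E(0)>0$.*

**GUP\*.** Let $\alpha>0$. The case $\beta=0$ is realized [7,8]. Otherwise put

$$y=4G\sqrt{|\beta|}\,Y,\qquad b=\alpha/\sqrt{|\beta|},\qquad \sigma=\operatorname{sgn}\beta,\qquad \gamma=-\sigma b.$$

Up to positive constant factors, which do not affect the arguments, $X=(1+by+\sigma y^2)^2/y$ and

$$\lambda=\frac{(1+by+\sigma y^2)(1-by-3\sigma y^2)}{y^2},\qquad E=\frac2y+2b+2\gamma y^2-2y^3 .$$

We have $\lambda'=-2(1-2\gamma y^3+3y^4)/y^3$. For $y=\xi e^{i\phi}$,

$$\operatorname{Im}\lambda=-\frac{2(1+3\xi^4)\sin\phi}{\xi^2}\,[\cos\phi-q(\xi)],\qquad q(\xi)=\frac{2\gamma\xi^3}{1+3\xi^4}.$$

The maximum of $|q|$ is $|\gamma|/2$, attained at $\xi=1$. There are three cases.

(i) Let $\gamma<2$, which includes every $\beta>0$. Then $q<1$ everywhere. The set $\{0<\phi<\pi,\ \cos\phi>q(\xi)\}$ is connected and borders the positive axis, and $\operatorname{Im}\lambda<0$ on it. It contains the points with $\phi=5\pi/12$ and $\xi$ large, where $\operatorname{Im}E>0$. Lemma 1 rules out any algebra.

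For $\gamma\ge2$ we have $\sigma=-1$ and $\gamma=b$. Let $y_c\le1$ be the first positive root of $q=1$. It is also the first positive zero of $\lambda'$.

(ii) Let $2\le b<\sqrt{12}$. Both factors of $\lambda$ are positive on $(0,y_c]$. If an algebra existed, the identity $E_P'(\lambda(y))=y$ would continue analytically through $y_c$. Differentiating it there contradicts $\lambda'(y_c)=0$.

(iii) Let $b\ge\sqrt{12}$. The first zero of $\lambda$ is $y_-=(b-\sqrt{b^2-12})/6\le1/\sqrt3$. For $0<y<y_-$ we have $by<1+3y^2$, and so

$$1-2by^3+3y^4>(1-3y^2)(1+y^2)>0.$$

Thus $y_c\ge y_-$ and $\lambda(y_c)\le0$.

Consider $D=\{\xi<y_c,\ 0<\phi<\arccos q(\xi)\}$. The function $\lambda$ maps $D$ into the lower half-plane and $\partial D$ into $\mathbb R\cup\{\infty\}$, so the map is proper. Its only pole on $\bar D$ is at $0$, where $\lambda\sim y^{-2}$ and $D$ has opening angle $\pi/2$. Its degree is therefore one. Reflection across $(0,y_c)$ makes $E$ holomorphic on $\Pi$.

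On the straight side of $D$ we have $\operatorname{Im}E=0$. On the curved side,

$$\operatorname{Im}E=-2\sin^3\phi\,(1-\xi^4)/\xi\le0 .$$

Also $\limsup\operatorname{Im}E\le0$ at $y=0$. The maximum principle gives $\operatorname{Im}E\le0$ in $D$. Finally $E=X+\lambda y>0$ for $0<y\le y_-$, so Theorem 2 applies.

**Theorem 3.** *For $\alpha>0$, GUP\* is the sharp relation of an algebra if and only if*

$$-\alpha^2/12\le\beta\le0.\tag{13}$$

The lower bound was imposed in [4] to keep a local minimum in the curve. We see that for $\beta<0$ it is the exact condition for an algebra to exist.

The exclusion of $\beta>0$ cannot be seen from the shape of the curve. For such $\beta$, Eq. (1) follows from a quartic $f$ by the Robertson and Jensen inequalities, but it is never the sharp bound.

## 3 Heisenberg Algebras and Black Hole Entropy

The absorption argument used in [3,4] sets $\Delta x^2=A/\pi$ and leads to

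$$\frac{dS}{ds}=\frac1{2\Delta x\Delta p},\qquad s=\frac A{4G}.\tag{14}$$

That argument is heuristic. We take (14), evaluated on the sharp curve, as the *definition* of the entropy $S_P$ of an algebra, up to an additive constant.

Choose units with $G=\pi/8$. An entropy with $S'=r(s)$ then corresponds to $X=s/2$ and $Y=1/(2sr^2)$. Eq. (3) becomes

$$\lambda=\frac{s^2r^3}{r+2sr'},\qquad E=\frac s2\Big(1+\frac r{r+2sr'}\Big).\tag{15}$$

Let $\mathcal C$ be the class of functions that are holomorphic in some right half-plane, real on the real axis, and have an asymptotic expansion $\sum_{j\ge0}c_js^{-j}$ uniformly in that half-plane. We need three elementary properties.

- It contains every convergent series in $1/s$. It also contains a function with any prescribed real formal series: take a constant plus the Laplace transform of a compactly supported smooth function with the required Taylor coefficients.
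- It is closed under products, under real powers when $c_0>0$, and under $s\,d/ds$ by Cauchy's estimate. Maps $s\mapsto s+\varphi(s)$ with $\varphi\in\mathcal C$ preserve $\mathcal C$ under composition. By the contraction principle they have inverses of the same form in a smaller half-plane.
- Each member is a constant plus the Laplace transform of a smooth, exponentially bounded function. To see this, subtract arbitrarily many terms of the expansion and use the inversion integral.

Suppose now that

$$S'(s)=r(s)+O(e^{-cs}),\qquad r\in\mathcal C,\quad r(\infty)=1.\tag{16}$$

Here and below $c$ is a positive constant that may change from line to line.

Apply (15) to $r$. Both $\kappa-s$ and $E-s$ lie in $\mathcal C$, so $E-\kappa$ lies in $\mathcal C$ as a function of $\kappa$. Hence (4) holds on the positive axis, say with $T=1$, and we may solve (6).

Fix any $\ell\ge0$ and put $L=\pi/2\ell$. Choose $k_1<\min(k_T,L)$ so small that $P'>0$ on $[0,k_1]$. Extend $P$ from $[-k_1,k_1]$ to any smooth odd map of $(-L,L)$ onto $\mathbb R$ with $P'>0$. This is a monotone algebra with minimal length $\ell$.

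Let $\Psi$ be its ground state, normalized by $\Psi(0)=1$. A trial function of width $\kappa^{-1/2}$ gives $E_P=O(\kappa)$. Since the potential increases with $|k|$, $\Psi$ decreases for $k>0$. The equation then gives

$$-E_Pk\le\Psi'\le0,\qquad 1-E_Pk^2/2\le\Psi\le1.$$

By (7), $\psi=\exp(-\kappa\tau/2+O(1))$ on $[0,k_1]$. The Wronskian identity reads

$$(E_P-E)\int_0^{k_1}\Psi\psi\,dk=-\psi\,(m\Psi+\Psi')\Big|_{k_1}.$$

The integral is at least $c\kappa^{-1/2}$, and the right side is $O(\kappa e^{-\kappa\tau(k_1)/2})$. Thus $E_P-E=O(e^{-c\kappa})$.

Concavity places $E_P'$ between its left and right difference quotients. Taking a step $e^{-c\kappa/2}$ in $\lambda$, and using that $E''$ is bounded, shows that $E_P'-E'$ is exponentially small too.

By (2), the two curves have exponentially close values of $X$ and $Y$ at equal $\lambda$. Since $s\sim\kappa$ and $r'$ is bounded, (14) gives $S_P'=r+O(e^{-cs})$. Integrating, we obtain:

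**Theorem 4.** *For every entropy satisfying (16) and every $\ell\ge0$, there is an algebra $[x,p]=if(p)$ with minimal length $\ell$, where $f$ is smooth, even and positive and $f(0)=1$, such that*

$$S_P=S+\text{const}+O(e^{-cA/G}).$$

*In particular, every real formal series $s+c_0\ln s+\sum_{j\ge1}c_js^{-j}$ is reproduced to all orders.*

This applies to the entropy of GUP\* for all $\alpha$ and $\beta$. The obstruction (13) is therefore invisible at every order in $1/A$.

The Taylor coefficients of $f=1+2P\mu$ follow recursively from (6). We have $W(k,0)=a(0)k+\cdots$, then $\mu=e_0k+\frac13(e_0^2+2a(0))k^3+\cdots$ and $P=k+\frac23e_0k^3+\cdots$. Hence

$$f(p)=1+2e_0p^2+\tfrac23\big(2a(0)-e_0^2\big)p^4+\cdots.\tag{17}$$

## 4 String Theory Entropy vs. Sharp GUP

At fixed magnetic charges, the entropy of [2] that was expanded in [4] is

$$S_\nu=\ln\big(s^{-\nu}I_\nu(s)\big)+\text{const},\qquad\nu=\tfrac12(h^{1,1}+2).\tag{18}$$

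As in [4], we identify its leading term $s$ with $A/4G$. Put $n=\nu+\frac12$. Then

$$r_\nu\equiv S_\nu'=\frac{I_{\nu+1}}{I_\nu},\qquad r_\nu'=1-r_\nu^2-\frac{2n}{s}r_\nu.\tag{19}$$

**Matching up to exponentially small terms.** Poisson's integral gives

$$s^{-\nu}I_\nu(s)\propto e^s\int_0^2[t(2-t)]^{n-1}e^{-st}dt.\tag{20}$$

Insert a smooth cutoff that equals $1$ on $[0,1]$ and vanishes near $t=2$. For real $s$ this changes the integral and its derivative by $O(e^{-s})$.

Expanding at $t=0$ and integrating the remainder by parts shows that the cut-off integral is $s^{-n}$ times an element of $\mathcal C$ with positive constant term. Taking the logarithmic derivative, we see that $S_\nu$ satisfies (16). Theorem 4 therefore applies.

From (19), $r_\nu=1-n/s+n(n-1)/2s^2+\cdots$. Eq. (15) gives

$$\kappa=s-2n+\frac{3n(2n-1)}{2s}+\cdots,\qquad E=s-n+\frac{n(2n-1)}s+\cdots.$$

So $e_0=n$ and $a(0)=-n(2n-1)/2$. Restoring $G$ in (17),

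$$f(p)=1+(h^{1,1}+3)\frac{8Gp^2}\pi-\frac{(h^{1,1}+3)(3h^{1,1}+7)}6\Big(\frac{8Gp^2}\pi\Big)^2+\cdots.\tag{21}$$

**Failure of exact matching.** Suppose some algebra had $S_P'=r_\nu$ on an interval. By (20), $r_\nu'$ is a variance, so it is positive. Thus $\lambda(s)>0$ for all $s>0$. We continue (15) along a path on which $\lambda$ stays in $\Pi$, and reach a contradiction with Lemma 1.

Define $z=8ie^{i\pi\nu}se^{-2s}$. Consider large $s$ with $0\le\arg s\le\pi/2$, $|z|\le3$ and $|1+z|\ge\frac12$. The two-exponential expansion of $I_\nu$ [16, Eq. 10.40.5] gives

$$I_\nu(s)=\frac{e^s}{\sqrt{2\pi s}}\Big[1-\frac{4\nu^2-1}{8s}+\frac z{8s}+O(s^{-2})\Big].$$

For $I_{\nu+1}$ the term in $z$ changes sign. Hence $r_\nu=1-n/s-z/4s+O(s^{-2})$, and (19) gives $2sr_\nu'=z+O(1/s)$. Therefore

$$\lambda=\frac{s^2}{1+z}\big(1+O(1/s)\big),\qquad E=\frac s2\Big(1+\frac1{1+z}+O(1/s)\Big).\tag{22}$$

For a large integer $j$, the contraction principle gives a solution of

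$$s_j=\tfrac12\ln(8s_j)+i\pi(j+\nu/2).$$

It satisfies $z(s_j)=i$, with $\operatorname{Re}s_j\to\infty$ and $\arg s_j\to\pi/2$. The path has three parts.

1. Move along the real axis to $s=\operatorname{Im}s_j$, then vertically to the height of $s_j$. On the vertical segment $z$ is exponentially small and $0\le\arg s\le\pi/4$. So $\lambda\in\Pi$.

2. Move left to $s_j$. Here $z=i(s/s_j)e^{-2(s-s_j)}$ has $|z|\le1$ and $0<\arg z\le\pi/2$. Thus $0\le\arg(1+z)\le\pi/4$, and
$$-\pi<\arg\lambda\le\pi-\frac{2\operatorname{Re}s}{|s|}+O(1/|s|)<\pi .$$

3. Follow $s=s_j+d(\phi)$ for $\pi/4\le\phi\le\pi$, where $d$ is the continuous solution of $ie^{-2d}=-1+\sqrt2e^{i\phi}$ with $d(\pi/4)=0$. Then $1+z=\sqrt2e^{i\phi}+o(1)$ and $\arg\lambda=\pi-\phi+o(1)$. So $\lambda$ remains in $\Pi$.

At the endpoint $\arg\lambda=o(1)$. But (22) gives $E\sim\frac s2(1-1/\sqrt2)$, so $\arg E=\pi/2+o(1)$. This violates $|\arg E|\le|\arg\lambda|$. Together with the first part of this section, we have proved:

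**Theorem 5.** *For every $h^{1,1}$ and every $\ell\ge0$, there is a smooth algebra $[x,p]=if(p)$ with minimal length $\ell$ and expansion (21) whose entropy equals (18) up to $O(e^{-cA/G})$. No algebra, monotone or not, has exactly the entropy (18) on any interval of areas.*

The Bessel formula is itself derived in [2, Eq. (2.32)] only up to exponentially small corrections. Our matching has an error of the same type.

## 5 Summary

We have constructed Heisenberg algebras from prescribed sharp uncertainty curves. For polynomial GUP of any degree, the complete Bernstein property decides whether an algebra with a minimal length exists. For GUP\* with $\alpha>0$ it gives $-\alpha^2/12\le\beta\le0$, and the algebra is obtained from (6).

The conflict with string theory found in [4] comes from truncating the GUP. The whole large-area expansion of the Bessel entropy is compatible with any minimal length. The Hodge number can be read from the first coefficient of (21), but the expansion places no constraint on the minimal length. A different obstruction appears beyond all orders and prevents exact agreement.

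These results concern one position–momentum pair and states of zero mean momentum. The statements about entropy rest on the prescription (14), while Theorems 1–3 do not.

Two questions remain open. First, the algebras of Theorems 4 and 5 are monotone, but for the exact GUP\* algebras with $\beta<0$ we have shown $P'>0$ only near $k=0$. We have therefore not shown that their commutator $iP'(k)$ is a single-valued function of $p$ at all momenta. Second, we have not determined the best exponent $c$ in Theorem 5.

## References

[1] H. Ooguri, A. Strominger and C. Vafa, *Black hole attractors and the topological string*, hep-th/0405146.

[2] A. Dabholkar, F. Denef, G. W. Moore and B. Pioline, *Exact and asymptotic degeneracies of small black holes*, hep-th/0502157.

[3] A. J. M. Medved and E. C. Vagenas, *When conceptual worlds collide: the GUP and the BH entropy*, hep-th/0411022.

[4] Y. Ko, S. Lee and S. Nam, *Tests of quantum gravity via generalized uncertainty principle*, hep-th/0608016.

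[5] K. Nouicer, *Quantum-corrected black hole thermodynamics to all orders in the Planck length*, arXiv:0704.1261.

[6] *From minimal-length quantum theory to modified gravity*, arXiv:2511.14869.

[7] K. Abdelkhalek, W. Chemissany, L. Fiedler, G. Mangano and R. Schwonnek, *Optimal uncertainty relations in a modified Heisenberg algebra*, arXiv:1607.00081.

[8] A. Kempf, G. Mangano and R. B. Mann, *Hilbert space representation of the minimal length uncertainty relation*, hep-th/9412167.

[9] R. L. Hall, *Constructive inversion of energy trajectories in quantum mechanics*, quant-ph/9812058.

[10] R. L. Hall and W. Lucha, *Geometric spectral inversion for singular potentials*, arXiv:1111.1159.

[11] G. G. Luciano, J. Giné and D. Chemisana, *κ-entropic statistical paradigm for relativistic corrections to the Heisenberg principle*, arXiv:2604.13697.

[12] B. Simon, *A new approach to inverse spectral theory, I. Fundamental formalism*, math/9906118.

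[13] J. Sylvester, D. Winebrenner and F. Gylys-Colwell, *Layer stripping for the Helmholtz equation*, SIAM J. Appl. Math. 56 (1996) 736.

[14] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter (2012), Chapters 6 and 15.

[15] T. Masłowski, A. Nowicki and V. M. Tkachuk, *Deformed Heisenberg algebra and minimal length*, arXiv:1201.5545.

[16] NIST Digital Library of Mathematical Functions, Chapter 10.
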